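\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Malliavin determinant and optimal smoothness of densities]
{Negative moments of the Malliavin determinant and optimal smoothness of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal Besov and H\"older exponents for the density of a smooth mapping from a Gaussian space to $\mathbb{R}^k$ whose Malliavin determinant $\Delta$ has a negative moment of a given order. In particular, the density is of class $C^l$ if $\Delta^{-1}\in L^q$ with $q>l+(k+1)/2$, and this threshold cannot be lowered.
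\end{abstract}

\maketitle

\noindent
Keywords: Malliavin determinant, Nikolskii--Besov class, distribution density, Gaussian measure

\noindent
MSC: primary 60H07, secondary 46E35, 28C20, 42B20

\section{Introduction}

This paper concerns the quantitative form of Malliavin's criterion for the smoothness of a density. Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^\infty$, and let the components of $f=(f_1,\ldots,f_k)$ belong to the intersection $W^\infty(\gamma)$ of all Gaussian Sobolev spaces. The Malliavin determinant of $f$ is
$$
\Delta_f=\det\bigl(\langle\nabla f_i,\nabla f_j\rangle\bigr)_{i,j\le k}.
$$
The criterion says that the law of $f$ has an infinitely differentiable density when all negative moments of $\Delta_f$ are finite (see \cite{Mal}, \cite{Nua}). Suppose we only know that
\begin{equation}\label{mom}
\int\Delta_f^{-\kappa/2}\,d\gamma<\infty
\end{equation}
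for one number $\kappa>0$. How much smoothness does this guarantee?

Several sufficient conditions are available. For derivatives of integer order they come from iterated integration by parts, see \cite{Shi}, \cite{Nua} and \cite{BC}. Fractional smoothness under weak nondegeneracy was studied by Bogachev, Kosov and Zelenov \cite{BKZ} and by Kosov \cite{KosFr}. For mappings with two derivatives in $L^p$ and large $p$, the latter paper gives smoothness in $L^1$ of order close to $\kappa/4$, and Kosov and Zhukova \cite{KZ} recently raised this to an order close to $\kappa/2$. The value $\kappa/2$ corresponds to spending one power of $\Delta_f^{-1}$ on each derivative. Together with the Sobolev embedding in $\mathbb{R}^k$, such a count requires $\Delta_f^{-1}\in L^q$ with $q>l+k$ for a density of class $C^l$. To our knowledge, the optimal exponents have not been determined.

We find them for every $k$ and every $\kappa$, both in $L^1$ and in the uniform norm. The answer involves the function $\beta$ defined by
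\begin{equation}\label{beta}
\begin{gathered}
\beta(\kappa)=\min\Bigl\{\frac1d,\ \frac{\kappa d}{d+1}\Bigr\},
\quad d=\lfloor 1/\kappa\rfloor+1,\quad\text{if } 0<\kappa\le1,\\
\beta(\kappa)=\beta(\kappa-1)+\tfrac12\quad\text{if }\kappa>1.
\end{gathered}
\end{equation}
This function is continuous and nondecreasing, and it has infinitely many intervals of constancy. It satisfies $\kappa/2\le\beta(\kappa)\le\kappa$, with equality on the left only at integers, and $\beta(\kappa)/\kappa\to1$ as $\kappa\to0$.

For $b>0$ and $q\in\{1,\infty\}$, the Nikolskii--Besov space $B^b_{q,\infty}(\mathbb{R}^k)$ consists of all functions $\varrho$ with finite norm
$$
\|\varrho\|_q+\sup_{v\ne0}|v|^{-b}\|(\tau_v-I)^m\varrho\|_q ,
$$
where $\tau_v$ is the shift by $v$ and $m>b$ is an integer. For $q=\infty$ and noninteger $b$ this is the H\"older space $C^b$. Our first main result (Theorem \ref{tG}) states that under condition \eqref{mom} the density $\varrho_f$ of the law of $f$ satisfies
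$$
\varrho_f\in B^b_{1,\infty}(\mathbb{R}^k)\quad\text{for } 0<b<\beta(\kappa)
$$
and, when $\kappa>k+1$,
$$
\varrho_f\in B^b_{\infty,\infty}(\mathbb{R}^k)\quad\text{for } 0<b<\beta(\kappa-k+1)-1.
$$
The second main result (Theorem \ref{tE}) states that neither exponent can be increased, whatever the values of $k$ and $\kappa$. Thus for small $\kappa$ the true order in $L^1$ is almost twice the order $\kappa/2$. In the uniform norm the gain grows with the dimension: the sharp threshold for a density of class $C^l$ is
$$
\Delta_f^{-1}\in L^q(\gamma),\qquad q>l+\frac{k+1}{2}.
$$
We do not decide whether the endpoint values of $b$ are attained on the Gaussian space. The proof uses a finite but large number of derivatives of $f$, so it does not replace the estimates of \cite{KZ} for mappings with only two derivatives.

In Section \ref{s2} we measure the smoothness of a measure by its action on derivatives of small test functions. The moduli used there are higher order and localized versions of the modulus $\sigma$ introduced by Kosov \cite{KosBes}.

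Section \ref{s3} contains the main estimate, which concerns smooth mappings on $\mathbb{R}^n$ and holds with the endpoint exponents. We cover the domain by balls on which a rescaled mapping has a derivative of unit size. This is the decomposition of Fefferman and Phong \cite{FP}; related decompositions were applied to scalar oscillatory integrals by Gressman \cite{Gr}. On each ball one of three steps is available: a van der Corput estimate, the removal of a square by the Morse lemma, or the removal of one component of the mapping. Our inequality is linear in the integral of $\Delta_f^{-\kappa/2}$, which allows us to sum over the balls and to argue by induction.

In Section \ref{s4} we pass to the Gaussian space by restricting $f$ to a random sphere of fixed dimension. This is a multidimensional version of the rotation argument of Maurey and Pisier \cite{Pis}. The examples are given in Section \ref{s5}.

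Throughout, $W^{r,p}(\gamma)$ denotes the completion of the polynomials in the norm $\|\cdot\|_{r,p}$, which is the sum of the $L^p(\gamma)$-norms of the Hilbert--Schmidt norms of the derivatives of orders $0,\ldots,r$. Both on $\mathbb{R}^n$ and on the Gaussian space we write
$$
J_f=\Delta_f^{1/2}=|\nabla f_1\wedge\dots\wedge\nabla f_k|.
$$
The image of the measure $a(x)\,dx$ under $f$ is denoted by $f_*a$. Positive constants $C$ and $c$ may change from line to line.

\section{Moduli defined by test functions}\label{s2}

Here we introduce two moduli and collect the elementary facts needed later.

\begin{definition}
Let $m\in\mathbb{N}$ and $0<h\le1$. Denote by $\mathcal{T}_m(h)$ the set of all $\varphi\in C^m(\mathbb{R}^k)$ such that $|\partial^\alpha\varphi|\le h^{m-|\alpha|}$ for all $|\alpha|\le m$. For a finite signed measure $\nu$ on $\mathbb{R}^k$ put
$$
\sigma_m(\nu,h)=\sup\Bigl\{\Bigl|\int\partial^\alpha\varphi\,d\nu\Bigr|\colon\ |\alpha|\le m,\ \varphi\in\mathcal{T}_m(h)\Bigr\}.
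$$
Let $\sigma_m^\circ(\nu,h)$ be the same supremum taken only over functions that vanish outside some cube of side $h$ with edges parallel to the axes.
\end{definition}

Both moduli are invariant under shifts of $\nu$, and $\sigma_m^\circ\le\sigma_m$.

\begin{lemma}\label{lB}
Let $\nu$ be a probability measure on $\mathbb{R}^k$, let $0<b<m$ and $A\ge1$.

{\rm(i)} If $\sigma_m(\nu,h)\le Ah^b$ for all $h\le1$, then $\nu$ has a density with norm at most $CA$ in $B^b_{1,\infty}$.

{\rm(ii)} If $\sigma^\circ_m(\nu,h)\le Ah^{k+b}$ for all $h\le1$, then $\nu$ has a density with norm at most $CA$ in $B^b_{\infty,\infty}$.

The constant $C$ depends only on $k$, $m$ and $b$.
\end{lemma}

\begin{proof}
Take $\Phi\in C_0^\infty((-1/4,1/4)^k)$ with integral $1$ and with zero moments of orders $1,\ldots,m-1$. All moments of $\Psi=\Phi-2^{-k}\Phi(\cdot/2)$ of orders less than $m$ vanish. Hence $\Psi=\sum_{|\alpha|=m}\partial^\alpha\Psi_\alpha$ with $\Psi_\alpha\in C_0^\infty((-1/2,1/2)^k)$. Put
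$$
\varrho_0=\nu*\Phi,\qquad \varrho_j=\nu*\bigl(2^{jk}\Psi(2^j\cdot)\bigr),\quad j\ge1,
$$
so that $\nu=\sum_j\varrho_j$ in the sense of distributions. For $j\ge1$ and a multi-index $\zeta$ with $|\zeta|\le m$ we have
$$
\partial^\zeta\varrho_j(x)=(-1)^m2^{j(k+|\zeta|)}\sum_{|\alpha|=m}\int\partial^\alpha\varphi_{\alpha,x}\,d\nu,
\qquad
\varphi_{\alpha,x}(y)=2^{-jm}(\partial^\zeta\Psi_\alpha)(2^j(x-y)).
$$
The function $\varphi_{\alpha,x}$ belongs to $C\mathcal{T}_m(2^{-j})$ and is supported in a cube of side $2^{-j}$. If $|w|\le1$, then $2^{jk}\int w(x)\varphi_{\alpha,x}\,dx$ also belongs to $C\mathcal{T}_m(2^{-j})$. Therefore
\begin{equation}\label{pieces}
\|\partial^\zeta\varrho_j\|_q\le CA\,2^{j(|\zeta|-b)},
\end{equation}
with $q=1$ in case (i) and $q=\infty$ in case (ii). For $j=0$ this bound is obvious. So the series converges in $L^q$, and its sum $\varrho$ satisfies
$$
\|(\tau_v-I)^m\varrho\|_q\le CA\sum_j2^{-jb}\min\{1,(2^j|v|)^m\}\le CA|v|^b. \qedhere
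$$
\end{proof}

The next statement is van der Corput's lemma with a test function in place of the exponential.

\begin{lemma}\label{lV}
Let $K\ge1$, $i\ge1$, and let $I$ be an interval of length at most $K$. Suppose that $g\in C^{\max\{i,2\}}(I)$ and $a\in C^1(I)$ satisfy $|g^{(i)}|\ge1/K$ and $|g''|,|a|,|a'|\le K$. Then for all $\psi\in\mathcal{T}_1(h)$
$$
\Bigl|\int_I\psi'(g(x))a(x)\,dx\Bigr|\le C(i,K)h^{1/i}.
$$
\end{lemma}

\begin{proof}
Where $g'\ne0$ we have $\psi'(g)a=(\psi\circ g)'\,a/g'$. For $i=1$ it remains to integrate by parts. Let $i\ge2$ and $\eta>0$. By the one-dimensional sublevel set estimate (see \cite{CCW}), the set $\{|g'|\le\eta\}$ has measure at most $C\eta^{1/(i-1)}$. Since $g''$ has at most $i-2$ zeros, the complement of this set is a union of at most $2i$ intervals on which $g'$ is monotone. On each of them integration by parts gives the bound $Ch/\eta$. We take $\eta=h^{(i-1)/i}$.
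\end{proof}

\begin{lemma}\label{lL}
Let $K\ge1$, $\kappa>1$, and let $w\colon[z_0-1/K,z_0+1/K]\to[0,K]$ be $K$-Lipschitz. Then
$$
w(z_0)^{1-\kappa}\le C(\kappa,K)\int_{|z-z_0|\le1/K} w(z)^{-\kappa}\,dz.
$$
\end{lemma}

\begin{proof}
If $w(z_0)=0$, the integral diverges. Otherwise we integrate over the set $|z-z_0|\le w(z_0)/K^2$, where $w\le2w(z_0)$.
\end{proof}

\section{Smooth mappings on $\mathbb{R}^n$}\label{s3}

In this section constants may depend on the dimension $n$. The absolute value of a partial derivative of $f=(f_1,\ldots,f_k)$ means the maximum over the components.

\begin{definition}
Let $K\ge1$ and $R\in\mathbb{N}$. A triple $(U,f,a)$ is called $(K,R)$-regular if the following conditions hold. The set $U\subset\mathbb{R}^n$ is open, $f\in C^R(U,\mathbb{R}^k)$ and $a\in C^R(\mathbb{R}^n)$. The function $a$ and all partial derivatives of $a$ and $f$ of orders $1,\ldots,R$ are bounded by $K$ in absolute value. The support of $a$ has diameter at most $K$, and its $1/K$-neighborhood lies in $U$.
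\end{definition}

We are interested in estimates of the form
\begin{equation}\label{goal}
\sigma(f_*a,h)\le Ch^b\int_UJ_f^{-\kappa}\,dx,\qquad 0<h\le1,
\end{equation}
where $\sigma$ stands for $\sigma_m$ or for $\sigma_m^\circ$. We first reduce them to the case in which some derivative of $f$ of order at most $d$ is not small.

\begin{lemma}\label{lN}
Let $R>d\ge1$, $K\ge1$, and let $b,\kappa>0$ satisfy
\begin{equation}\label{scal}
(d+1)b\le dk\kappa.
\end{equation}
There are positive numbers $r_0$ and $K_0$, depending only on $n,d,K,R$, with the following property. Given $\rho\in(0,r_0/2)$, call a triple normalized if $U=B(0,r_0)$, the partial derivatives of $f$ of orders $1,\ldots,R$ are bounded by $K_0$,
$$
f(0)=0,\qquad \max_{1\le|\alpha|\le d}|\partial^\alpha f(0)|=1,
$$
and $a$ is supported in $B(0,\rho)$ with $\|a\|_{C^R}\le1$. If, for some $\rho$, estimate \eqref{goal} holds uniformly over normalized triples, then it holds uniformly over $(K,R)$-regular triples.
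\end{lemma}

\begin{proof}
Let $(U,f,a)$ be regular. We may assume that the integral in \eqref{goal} is finite. Put
$$
L(x)=\max_{1\le|\alpha|\le d}|\partial^\alpha f(x)|^{1/(d+1-|\alpha|)},
\qquad E=\operatorname{supp}a\cap\{L>0\}.
$$
Then $L\le K$. The set $\{L=0\}$ has measure zero, since $J_f$ vanishes on it.

Let $r_0<K^{-2}$ and $x\in E$. The ball $B(x,r_0L(x))$ lies in $U$, and for $y$ in this ball Taylor's formula gives
$$
|\partial^\alpha f(y)-\partial^\alpha f(x)|\le Cr_0L(x)^{d+1-|\alpha|},\qquad 1\le|\alpha|\le d.
$$
We fix $r_0$ with $Cr_0\le1/2$. Then $L(x)/2\le L(y)\le2L(x)$ on this ball.

By Vitali's covering lemma there are points $x_i\in E$, with $L_i=L(x_i)$, such that the balls $B(x_i,\rho L_i/10)$ are disjoint and the balls $B(x_i,\rho L_i/2)$ cover $E$. The balls $B_i=B(x_i,r_0L_i)$ containing a given point have comparable radii, so their number is bounded. Choose smooth cutoffs $0\le\psi_i\le1$ supported in $B(x_i,\rho L_i)$ and equal to $1$ on $B(x_i,\rho L_i/2)$, all obtained by rescaling one function. Put $\chi_i=\psi_i\prod_{j<i}(1-\psi_j)$. Then $\sum_i\chi_i=1$ on $E$ and $|\partial^\alpha\chi_i|\le CL_i^{-|\alpha|}$ for $|\alpha|\le R$.

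Let $\delta_i=L_i^{d+1}$ and, for $y\in B=B(0,r_0)$, let
$$
F_i(y)=\delta_i^{-1}\bigl(f(x_i+L_iy)-f(x_i)\bigr),\qquad a_i(y)=(\chi_ia)(x_i+L_iy).
$$
The derivatives of $F_i$ of orders $1,\ldots,d$ are bounded by $2^d$, and those of orders $d+1,\ldots,R$ are bounded by $K^R$. Hence $(B,F_i,a_i/C)$ is normalized with $K_0=\max\{2^d,K^R\}$.

Let $\varphi$ be a test function for $\sigma(\cdot,h)$ and let $|\alpha|\le m$. We claim that
\begin{equation}\label{oneball}
\Bigl|\int(\partial^\alpha\varphi)(f)\,\chi_ia\,dx\Bigr|\le CL_i^n(h/\delta_i)^b\int_BJ_{F_i}^{-\kappa}\,dy.
\end{equation}
If $h\le\delta_i$, then $\widetilde\varphi(u)=\delta_i^{-m}\varphi(f(x_i)+\delta_iu)$ is a test function for $\sigma(\cdot,h/\delta_i)$. The integral on the left equals $L_i^n\delta_i^{m-|\alpha|}\int(\partial^\alpha\widetilde\varphi)(F_i)a_i\,dy$, and \eqref{oneball} follows from the hypothesis. If $h>\delta_i$, the left side is at most $CL_i^n$ because $|\partial^\alpha\varphi|\le1$. This again gives \eqref{oneball}, since $J_{F_i}\le C$.

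Finally, $J_f(x_i+L_iy)=L_i^{dk}J_{F_i}(y)$. So the right side of \eqref{oneball} equals
$$
Ch^bL_i^{dk\kappa-(d+1)b}\int_{B_i}J_f^{-\kappa}\,dx.
$$
By \eqref{scal} the power of $L_i$ is bounded, and it remains to sum over $i$.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{tF}
Let $n,k\in\mathbb{N}$, $\kappa>0$, and let $m>\kappa$ be an integer. There is $R=R(n,k,\kappa,m)$ such that, for every $K\ge1$, every $(K,R)$-regular triple and every $h\in(0,1]$,
\begin{equation}\label{F1}
\sigma_m(f_*a,h)\le Ch^{\beta(\kappa)}\int_UJ_f^{-\kappa}\,dx.
\end{equation}
If $\kappa>k-1$, then also
\begin{equation}\label{F2}
\sigma^\circ_m(f_*a,h)\le Ch^{\beta(\kappa-k+1)+k-1}\int_UJ_f^{-\kappa}\,dx.
\end{equation}
The constant $C$ depends only on $n,k,\kappa,m$ and $K$.
\end{theorem}

\begin{proof}
We may assume that $n\ge k$, since otherwise $J_f=0$. We first treat $k=1$ by induction on $\lceil\kappa\rceil$; in this case \eqref{F2} follows from \eqref{F1}. Then we use induction on $k$.

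At each step Lemma \ref{lN} lets us assume that the triple is normalized, with $\rho$ as small as we need in terms of $r_0$ and $K_0$. For such triples $\int_UJ_f^{-\kappa}\,dx\ge c$. We call a function \emph{controlled} if its derivatives up to order $R-m-4$ are bounded by a constant independent of the triple. We choose $R$ so large that this order suffices for the inductive hypothesis.

\smallskip
\emph{Step 1: $k=1$ and $\kappa\le1$.}
We apply Lemma \ref{lN} with $d=\lfloor1/\kappa\rfloor+1$. Condition \eqref{scal} holds by \eqref{beta}. By the normalization and polarization, there are $i\in\{1,\ldots,d\}$ and a unit vector $e$ with $|\partial_e^if(0)|\ge c$. For small $\rho$ we then have $|\partial_e^if|\ge c/2$ on $B(0,\rho)$.

Let $\varphi\in\mathcal{T}_m(h)$ and $1\le l\le m$. Then $\varphi^{(l-1)}\in\mathcal{T}_1(h)$. Lemma \ref{lV}, applied on the lines parallel to $e$, gives
$$
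\Bigl|\int\varphi^{(l)}(f)\,a\,dx\Bigr|\le Ch^{1/i}\le Ch^{1/d}\le Ch^{\beta(\kappa)}.
$$
For $l=0$ we use the bound $|\varphi|\le h^m$.

\smallskip
\emph{Step 2: $k=1$ and $\kappa>1$.}
We apply Lemma \ref{lN} with $d=2$. To check \eqref{scal}, write $\kappa=j+\theta$ with $j\in\mathbb{N}$ and $0<\theta\le1$. Since $\beta(\theta)\le\min\{\theta,1/2\}\le2\theta/3+1/6$, we have
$$
3\beta(\kappa)\le 3j/2+2\theta+1/2\le2\kappa.
$$

Let $\varepsilon\in(0,1)$ be a small constant specified below. Suppose first that $|\nabla f(0)|>\varepsilon$. For small $\rho$, one of the first order partial derivatives of $f$ is bounded away from zero on $B(0,\rho)$. Integrating by parts $l$ times, we get $|\int\varphi^{(l)}(f)a\,dx|\le C\|\varphi\|_\infty\le Ch^m$ for $l\le m$. This is enough, because $m>\beta(\kappa)$.

Suppose now that $|\nabla f(0)|\le\varepsilon$. Then some second order partial derivative equals $\pm1$ at the origin. Write $x=(x_1,x')$. After a rotation we have $|\partial_1^2f|\ge c$ on a cylinder $\{|x_1|\le r,\ |x'|\le r\}\subset U$, where $c$ and $r$ do not depend on $\varepsilon$. We choose $\varepsilon<r$ so small that for $|x'|<\varepsilon$ the function $\partial_1f(\cdot,x')$ has a zero $\xi(x')\in[-r/2,r/2]$. We also require $\rho<\varepsilon/2$. If $n=1$, this zero makes the integral in \eqref{F1} infinite, so let $n\ge2$.

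By the implicit function theorem, $\xi$ and $g(x')=f(\xi(x'),x')$ are controlled. Since $\nabla f(\xi(x'),x')=(0,\nabla g(x'))$, Lemma \ref{lL} yields
\begin{equation}\label{red}
\int_{|x'|<\varepsilon}|\nabla g|^{-(\kappa-1)}\,dx'\le C\int_U|\nabla f|^{-\kappa}\,dx.
\end{equation}
By Taylor's formula, $f=g(x')\pm y^2$ with a fixed sign, where
$$
y=(x_1-\xi)\Bigl|\int_0^1(1-t)\,\partial_1^2f\bigl(\xi+t(x_1-\xi),x'\bigr)\,dt\Bigr|^{1/2}.
$$
We have $\partial_1y=|\partial_1f|/(2|y|)\ge c$ for $x_1\ne\xi$, and hence $\partial_1y\ge c$ everywhere. Thus $(y,x')$ are coordinates on the set $\{|x_1|<r,\ |x'|<\varepsilon\}$, and the change of variables and its inverse are controlled. In these coordinates $a\,dx=\widetilde a(y,x')\,dy\,dx'$, where $\widetilde a$ is supported in $\{|y|<T,\ |x'|\le\varepsilon/2\}$ for some constant $T$. The functions $a_v=\partial_y\widetilde a(v,\cdot)$ are controlled uniformly in $v$.

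Let $\varphi\in\mathcal{T}_m(h)$. The case $l=0$ is again trivial, so let $1\le l\le m$. Writing $\widetilde a(y,\cdot)=\int_{-T}^ya_v\,dv$, we obtain
$$
\int\varphi^{(l)}(f)\,a\,dx=\int_{-T}^T\int\Phi_v^{(l-1)}(g(x'))\,a_v(x')\,dx'\,dv,
\qquad
\Phi_v(t)=\int_v^T\varphi'(t\pm y^2)\,dy.
$$
For $0\le i\le m-1$ the function $h^{i+1-m}\varphi^{(i)}$ belongs to $\mathcal{T}_1(h)$. Hence Lemma \ref{lV} gives $|\Phi_v^{(i)}|\le Ch^{1/2}h^{m-1-i}$, that is, $\Phi_v\in Ch^{1/2}\mathcal{T}_{m-1}(h)$. By the inductive hypothesis with parameters $\kappa-1$ and $m-1$,
$$
\Bigl|\int\varphi^{(l)}(f)\,a\,dx\Bigr|\le Ch^{1/2+\beta(\kappa-1)}\int_{|x'|<\varepsilon}|\nabla g|^{-(\kappa-1)}\,dx'.
$$
Together with \eqref{red} this proves \eqref{F1}.

\smallskip
\emph{Step 3: $k\ge2$.}
The exponents of $h$ in \eqref{F1} and \eqref{F2} do not exceed $\kappa$, so \eqref{scal} holds with $d=1$. After renumbering the variables and the components, $|\partial_nf_k(0)|=1$. By the inverse function theorem,
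$$
x'=(x_1,\ldots,x_{n-1}),\qquad z=f_k(x)
$$
are coordinates which identify a neighborhood of the origin with a cylinder $Z=\{|x'|<\varepsilon,\ |z|<\varepsilon\}$ of fixed size. The change of variables and its inverse are controlled. For small $\rho$ the new amplitude $\widetilde a$ is supported in $Z/2$.

In these coordinates $f=(g_z(x'),z)$, where $g_z$ takes values in $\mathbb{R}^{k-1}$. The exterior product of the gradients of the components now has length $J_{g_z}(x')$. Therefore
\begin{equation}\label{fib}
\int_ZJ_{g_z}(x')^{-\kappa}\,dx'\,dz\le C\int_UJ_f^{-\kappa}\,dx.
\end{equation}
For $\psi\in C^1(\mathbb{R}^k)$ we have
$$
(\partial_k\psi)(g_z,z)=\partial_z\bigl[\psi(g_z,z)\bigr]-\sum_{i<k}(\partial_i\psi)(g_z,z)\,\partial_z(g_z)_i.
$$
We use this identity and integration by parts in $z$ to remove, one at a time, all derivatives with respect to the last variable. For $|\alpha|\le m$ this gives
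\begin{equation}\label{elim}
\int(\partial^\alpha\varphi)(f)\,a\,dx=\sum_{|\zeta|\le m,\ \zeta_k=0}\ \int\!\!\int(\partial^\zeta\varphi)(g_z(x'),z)\,a_\zeta(x',z)\,dx'\,dz
\end{equation}
with controlled functions $a_\zeta$ supported in $Z/2$. For fixed $z$ the function $\varphi(\cdot,z)$ belongs to the class $\mathcal{T}_m(h)$ on $\mathbb{R}^{k-1}$. We apply \eqref{F1} to $g_z$, integrate in $z$ and use \eqref{fib}. This proves \eqref{F1} for $f$.

Let now $\kappa>k-1$, and let $\varphi$ vanish outside a cube of side $h$. In \eqref{elim} only the values of $z$ in an interval of length $h$ contribute. We apply \eqref{F2} to $g_z$ with $\kappa-1$ in place of $\kappa$. It shows that the absolute value of \eqref{elim} is at most
$$
Ch\cdot h^{\beta(\kappa-k+1)+k-2}\sup_{|z|\le\varepsilon/2}\int_{|x'|<\varepsilon}J_{g_z}(x')^{-(\kappa-1)}\,dx'.
$$
The function $z\mapsto J_{g_z}(x')$ is bounded and Lipschitz, and $\kappa>1$. By Lemma \ref{lL} the supremum is bounded by a constant times the left side of \eqref{fib}. This proves \eqref{F2}.
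\end{proof}

\section{Mappings on the Gaussian space}\label{s4}

We now transfer Theorem \ref{tF} to infinitely many variables. Fix $N\ge k$, let $U=\{t\in\mathbb{R}^N\colon|t|<1/2\}$, and let $Y=(y_0,\ldots,y_N)$ consist of independent vectors with law $\gamma$. For a polynomial mapping $f$ put
$$
x(t)=\sqrt{1-|t|^2}\,y_0+\sum_{j=1}^Nt_jy_j,\qquad G_f(t)=f(x(t)),\qquad t\in U.
$$
We shall use the continuity of the Gaussian divergence $\delta V=\langle x,V\rangle-\operatorname{div}V$, which is a consequence of Meyer's inequalities (see \cite[Proposition 1.5.7]{Nua}). It states that for $1<p<\infty$ and $l\ge0$
\begin{equation}\label{meyer}
\|\delta V\|_{l,p}\le C(l,p)\|V\|_{l+1,p}.
\end{equation}

\begin{lemma}\label{lS}
Let $R\ge1$, $N<p<\infty$ and $r=2R+2$. The linear map $f\mapsto G_f$ extends by continuity to mappings with components in $W^{r,p}(\gamma)$, and
\begin{equation}\label{S1}
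\bigl(\mathbb{E}\|G_f\|_{C^R(U)}^p\bigr)^{1/p}\le C(N,k,R,p)\|f\|_{r,p}.
\end{equation}
For each $t\in U$ the vector $G_f(t)$ has the same law as $f$. If $0<\kappa<N-k+1$, then
\begin{equation}\label{S2}
\mathbb{E}\,J_{G_f}(t)^{-\kappa}\le C(N,k,\kappa)\int J_f^{-\kappa}\,d\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ first be polynomial. For a polynomial $F$ of $Y$ and $0\le i<j\le N$ put
$$
X_{ij}F=\langle y_j,\nabla_{y_i}F\rangle-\langle y_i,\nabla_{y_j}F\rangle.
$$
This is $\delta V$ for the vector field with $V_j=\nabla_{y_i}F$, $V_i=-\nabla_{y_j}F$ and zero remaining components, because $\operatorname{div}V=0$. By \eqref{meyer}, $\|X_{ij}F\|_{l,p}\le C\|F\|_{l+2,p}$.

Choose orthogonal matrices $O(t)$ of order $N+1$, depending smoothly on $t\in\overline U$, with first row $(\sqrt{1-|t|^2},t)$. Then $G_f(t)=F(O(t)Y)$, where $F(Y)=f(y_0)$. The matrices $(\partial_jO)O^T$ are skew-symmetric. Hence $\partial^\alpha G_f(t)$ is a linear combination, with bounded coefficients depending only on $t$, of products of at most $|\alpha|$ operators $X_{ij}$ applied to $F$ and evaluated at $O(t)Y$. Since $O(t)Y$ has the same law as $Y$, we get
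$$
\mathbb{E}|\partial^\alpha G_f(t)|^p\le C\|f\|^p_{r,p},\qquad|\alpha|\le R+1.
$$
Integration in $t$ and the embedding $W^{R+1,p}(U)\subset C^R(\overline U)$ give \eqref{S1}, and therefore the extension.

The vector $x(t)$ has law $\gamma$, so $G_f(t)$ has the law of $f$. The vectors $\partial_jx(t)$ are jointly Gaussian and independent of $x(t)$. In each coordinate their covariance matrix is $S=I+tt^T/(1-|t|^2)\ge I$. Let $\Gamma$ be the Gram matrix of $\nabla f_1,\ldots,\nabla f_k$ at $x(t)$. Given $x(t)$, the derivative of $G_f$ at $t$ is distributed as $\Gamma^{1/2}ZS^{1/2}$, where $Z$ is a $k\times N$ matrix of independent standard Gaussian variables. Thus $J_{G_f}(t)$ has the same law as the product of the independent variables $J_f$ and $\det(ZSZ^T)^{1/2}$.

Both equalities in law pass to the limit under polynomial approximation in $W^{r,p}(\gamma)$. Finally, $\det(ZSZ^T)\ge\det(ZZ^T)$. The last determinant is distributed as a product of independent chi-square variables with $N,N-1,\ldots,N-k+1$ degrees of freedom. This yields \eqref{S2}.
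\end{proof}

\begin{theorem}\label{tG}
Let $k\in\mathbb{N}$ and $\kappa>0$. Assume that either

{\rm(i)} $q=1$ and $0<b<\beta(\kappa)$, or

{\rm(ii)} $q=\infty$, $\kappa>k+1$ and $0<b<\beta(\kappa-k+1)-1$.

\noindent
There are finite numbers $r$, $p$ and $C$, depending only on $k,\kappa,b$, with the following property. If $f_1,\ldots,f_k\in W^{r,p}(\gamma)$ and \eqref{mom} holds, then the law of $f$ has a density $\varrho_f$ and
$$
\|\varrho_f\|_{B^b_{q,\infty}(\mathbb{R}^k)}\le C\bigl(1+\|f\|_{r,p}\bigr)^C\Bigl(1+\int\Delta_f^{-\kappa/2}\,d\gamma\Bigr).
$$
\end{theorem}

\begin{proof}
By the continuity of $\beta$ there is $\kappa'<\kapp a$ for which the assumption on $b$ still holds. In case (i) put $\sigma=\sigma_m$ and $b'=b$. In case (ii) put $\sigma=\sigma_m^\circ$ and $b'=k+b$. Here $m>\kappa$ is a fixed integer.

Take $N>\kappa+k$, and let $R=R(N,k,\kappa',m)$ be given by Theorem \ref{tF}. Put $s=m+k\kappa'$, choose $p>\max\{N,s\kappa/(\kappa-\kappa')\}$, and let $r=2R+2$. Fix a smooth probability density $a$ supported in $\{|t|\le1/4\}$. Write $G=G_f$ and $M=1+\|G\|_{C^R(U)}$. Almost surely the triple $(U,G/M,a)$ is $(K,R)$-regular with a nonrandom constant $K$.

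If $\varphi$ is a test function for $\sigma(\cdot,h)$, then $M^{-m}\varphi(M\cdot)$ is a test function for $\sigma(\cdot,h/M)$. Also $J_{G/M}=M^{-k}J_G$. So Theorem \ref{tF} gives
$$
\Bigl|\int_U(\partial^\alpha\varphi)(G(t))\,a(t)\,dt\Bigr|\le Ch^{b'}M^{s}\int_UJ_G(t)^{-\kappa'}\,dt,\qquad|\alpha|\le m.
$$
Let $\mu$ be the law of $f$. By Lemma \ref{lS} the expectation of the integral on the left is $\int\partial^\alpha\varphi\,d\mu$. H\"older's inequality together with \eqref{S1} and \eqref{S2} now yields
$$
\sigma(\mu,h)\le Ch^{b'}\bigl(1+\|f\|_{r,p}\bigr)^s\Bigl(\int J_f^{-\kappa}\,d\gamma\Bigr)^{\kappa'/\kappa}.
$$
It remains to apply Lemma \ref{lB}.
\end{proof}

\begin{corollary}\label{cC}
Let $l\ge0$ be an integer and let $f_1,\ldots,f_k\in W^\infty(\gamma)$. If $\Delta_f^{-1}\in L^q(\gamma)$ for some $q>l+(k+1)/2$, then the law of $f$ has a density with bounded continuous derivatives up to order $l$.
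\end{corollary}

\begin{proof}
For $\kappa=2q$ we have $\kappa-k+1>2l+2$, so $\beta(\kappa-k+1)-1>l$.
\end{proof}

\begin{corollary}
Let $f$ and $g$ be mappings to $\mathbb{R}^k$ with components in $W^\infty(\gamma)$, both satisfying \eqref{mom}, and let $0<b<\beta(\kappa)$. Then the total variation distance and the bounded Lipschitz distance between their laws satisfy
$$
d_{\rm TV}\le C\,d_{\rm BL}^{\,b/(1+b)}.
$$
The constant depends only on $k,\kappa,b$ and on the bounds in Theorem \ref{tG} for $f$ and $g$.
\end{corollary}

\begin{proof}
By \eqref{pieces}, convolution with $2^{jk}\Phi(2^j\cdot)$ changes each law by at most $C2^{-jb}$ in variation. The smoothed laws differ by at most $C2^jd_{\rm BL}$ in variation. We optimize over $j\ge0$.
\end{proof}

\section{Optimality of the exponents}\label{s5}

All our examples depend on finitely many variables. We use the spaces $B^s_{\infty,\infty}(\mathbb{R})$ for all real $s$, together with three standard facts (see \cite{Tri}):
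\begin{itemize}
\item[(a)] $B^b_{1,\infty}(\mathbb{R})\subset B^{b-1}_{\infty,\infty}(\mathbb{R})$;
\item[(b)] the Fourier multiplier $(1-2i\xi)^{j/2}$, which is a symbol of order $j/2$, maps $B^s_{\infty,\infty}$ to $B^{s-j/2}_{\infty,\infty}$;
\item[(c)] if $s<0$ and $\lambda\in B^s_{\infty,\infty}$, then for $h\le1$ the convolution of $\lambda$ with the Gaussian density of variance $h^2$ is bounded by $Ch^s$.
\end{itemize}
By (c), a probability measure $\lambda\in B^{b-1}_{\infty,\infty}$ with $b<1$ satisfies $\lambda([-h,h])\le Ch^b$.

The two terms of the minimum in \eqref{beta} come from two different examples.

\begin{lemma}\label{lE1}
For every $\theta\in(0,1)$ there is $g\in W^\infty(\gamma)$ such that
$$
\gamma(|\nabla g|\le\eta)\le C(\theta')\eta^{\theta'}\quad\text{for all }\theta'\in(0,\theta)\text{ and }\eta\le1,
$$
while $\gamma(|g|\le h)\ge h^{\beta(\theta)+o(1)}$ as $h\to0$.
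\end{lemma}

\begin{proof}
Let $d=\lfloor1/\theta\rfloor+1$, so that $1/d<\theta\le1/(d-1)$. If $\beta(\theta)=1/d$, we take $g=x_1^d$. Otherwise we take
$$
g=x_1^{d+1}+wx_1,\qquad w=\exp(-Ax_2^2),\qquad \frac1{2A}=\theta-\frac1d.
$$
It is enough to consider $\theta'\in[1/d,\theta)$. For fixed $w$, the set of $x_1$ with $|(d+1)x_1^d+w|\le\eta$ has length at most $C\eta^{1/d}$ if $w\le2\eta$, and at most $C\eta w^{1/d-1}$ if $w>2\eta$. In both cases the length is at most $C\eta^{\theta'}w^{1/d-\theta'}$. The function $w^{1/d-\theta'}$ is $\gamma$-integrable because $A(\theta'-1/d)<1/2$. This proves the first assertion.

Next, $\gamma(w\le t)=t^{\theta-1/d+o(1)}$ as $t\to0$. Hence
$$
\gamma(|g|\le2h)\ge\gamma\bigl(|x_1|\le h^{1/(d+1)}\bigr)\,\gamma\bigl(w\le h^{d/(d+1)}\bigr)=h^{\theta d/(d+1)+o(1)}. \qedhere
$$
\end{proof}

\begin{lemma}\label{lE2}
Let $\kappa>0$ and $b>\beta(\kappa)$. There are $u\in W^\infty(\gamma)$ and $\kappa'>\kappa$ such that $\gamma(|\nabla u|\le\eta)\le C\eta^{\kappa'}$ for all $\eta\le1$, and the law of $u$ does not belong to $B^{b-1}_{\infty,\infty}(\mathbb{R})$.
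\end{lemma}

\begin{proof}
Let $j=\lfloor\kappa\rfloor$. Decreasing $b$ only strengthens the assertion, so we may assume that $b-j/2<1$. By continuity there is $\theta\in(\kappa-j,1)$ with $\beta(\theta)<b-j/2$. Take $g$ from Lemma \ref{lE1} and put
$$
u=g+x_3^2+\dots+x_{j+2}^2.
$$
By independence, $\gamma(|\nabla u|\le\eta)\le C\eta^{j+\theta'}$ for all $\theta'\in(0,\theta)$, and we can choose $\kappa'=j+\theta'>\kappa$.

The characteristic function of $g$ equals that of $u$ multiplied by $(1-2i\xi)^{j/2}$. If the law of $u$ belonged to $B^{b-1}_{\infty,\infty}$, then (b) and (c) would give $\gamma(|g|\le h)\le Ch^{b-j/2}$. This contradicts Lemma \ref{lE1}.
\end{proof}

\begin{theorem}\label{tE}
Let $k\in\mathbb{N}$. In each of the following cases there is a mapping $f$ to $\mathbb{R}^k$ with components in $W^\infty(\gamma)$ that has the stated properties.

{\rm(i)} For $\kappa>0$ and $b>\beta(\kappa)$: condition \eqref{mom} holds, but $\varrho_f\notin B^b_{1,\infty}(\mathbb{R}^k)$.

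{\rm(ii)} For $\kappa>k+1$ and $b>\beta(\kappa-k+1)-1$: condition \eqref{mom} holds, but $\varrho_f\notin B^b_{\infty,\infty}(\mathbb{R}^k)$.

{\rm(iii)} For an integer $l\ge0$: $\Delta_f^{-1}\in L^q(\gamma)$ for all $q<l+(k+1)/2$, but $\varrho_f$ has no version of class $C^l$.
\end{theorem}

\begin{proof}
Let $z$ and $v$ be two groups of $k-1$ coordinates. We take them disjoint from each other and from the variables of the function $u$ chosen below.

For (i) we take $u$ from Lemma \ref{lE2} and put $f=(u,z)$. Then $J_f=|\nabla u|$, so \eqref{mom} holds. If $\varrho_f$ belonged to $B^b_{1,\infty}(\mathbb{R}^k)$, its first marginal would belong to $B^b_{1,\infty}(\mathbb{R})$. This is impossible by (a).

For (ii) and (iii) we put
$$
f=\bigl(u+\langle z,v\rangle,\ z\bigr).
$$
Then $J_f^2=|\nabla u|^2+|z|^2$, and so
\begin{equation}\label{sb}
\gamma(J_f\le\eta)\le C\eta^{k-1}\gamma(|\nabla u|\le\eta).
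\end{equation}
Given $z$, the law of $f_1$ is the law of $u$ convolved with the centered Gaussian measure of variance $|z|^2$. Letting $z\to0$, we see that if $\varrho_f$ is continuous, then $\varrho_f(\cdot,0)$ is a positive multiple of the density of $u$.

For (ii) we apply Lemma \ref{lE2} with $\kappa-k+1$ and $b+1$ in place of $\kappa$ and $b$. Condition \eqref{mom} follows from \eqref{sb}. If $\varrho_f$ belonged to $B^b_{\infty,\infty}(\mathbb{R}^k)$, it would be continuous, and its restriction to $z=0$ would belong to $B^b_{\infty,\infty}(\mathbb{R})$. This contradicts the choice of $u$.

For (iii) we take $u=x_1^2+\dots+x_{2l+2}^2$. By \eqref{sb}, $\gamma(J_f\le\eta)\le C\eta^{2l+k+1}$, which gives the required moments. The density of $u$ equals $c\,t^le^{-t/2}$ for $t>0$ and vanishes for $t<0$, so it is not of class $C^l$.
\end{proof}

\begin{remark}
Theorem \ref{tG}(i) implies that the characteristic function of $f$ is $O(|\xi|^{-b})$ for every $b<\beta(\kappa)$. On the line, such decay places a measure in $B^{b-1}_{\infty,\infty}$. Hence, by Lemma \ref{lE2} and the example $f=(u,z)$, the number $\beta(\kappa)$ is also the optimal exponent of Fourier decay under condition \eqref{mom}.
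\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} V. Bally, L. Caramellino, Riesz transform and integration by parts formulas for random variables, Stochastic Process. Appl. 121 (2011), 1332--1355.

\bibitem{BKZ} V.I. Bogachev, E.D. Kosov, G.I. Zelenov, Fractional smoothness of distributions of polynomials and a fractional analog of the Hardy--Landau--Littlewood inequality, Trans. Amer. Math. Soc. 370 (2018), 4401--4432.

\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999), 981--1015.

\bibitem{FP} C. Fefferman, D.H. Phong, On positivity of pseudo-differential operators, Proc. Nat. Acad. Sci. USA 75 (1978), 4673--4674.

\bibitem{Gr} P.T. Gressman, Scalar oscillatory integrals in smooth spaces of homogeneous type, Rev. Mat. Iberoam. 31 (2015), 215--244.

\bibitem{KosBes} E.D. Kosov, Besov classes on finite- and infinite-dimensional spaces and embedding theorems, arXiv preprint, 2017.

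\bibitem{KosFr} E.D. Kosov, On fractional regularity of distributions of functions in Gaussian random variables, Fract. Calc. Appl. Anal. 22 (2019), 1249--1268.

\bibitem{KZ} E. Kosov, A. Zhukova, Estimates of the total variation distance between laws of Sobolev mappings on Gaussian spaces, arXiv:2607.25645.

\bibitem{Mal} P. Malliavin, Stochastic calculus of variation and hypoelliptic operators, in: Proc. Intern. Symp. on Stochastic Differential Equations (Kyoto, 1976), Wiley, 1978, 195--263.

\bibitem{Nua} D. Nualart, The Malliavin calculus and related topics, 2nd ed., Springer, 2006.

\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in: Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Shi} I. Shigekawa, Stochastic analysis, Amer. Math. Soc., 2004.

\bibitem{Tri} H. Triebel, Theory of function spaces, Birkh\"auser, 1983.

\end{thebibliography}

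\end{document}
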